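\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.15em,topsep=0.25em,label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathsf{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\sm}{\setminus}

\title{The Vizing bound for diamond-free graphs\\ with a forbidden subcubic tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two connected graphs form a \emph{Vizing pair} if every graph $G$ containing neither as an induced subgraph satisfies $\chi(G)\le\omega(G)+1$. Randerath (1998) began the classification of these pairs. When one member is the diamond and the other is a subcubic tree, there are two maximal candidates, the six-vertex trees $\E$ and $\HH$. We prove that $\{\E,\dia\}$ is a Vizing pair, removing the hypothesis of $P_6$-freeness from a theorem of Karthick and Maffray (2016). We also prove that $\{\HH,\dia\}$-free graphs satisfy the same bound whenever their clique number is at least six. Both bounds are optimal.
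\end{abstract}

\section{Introduction}

Our graphs are finite and simple. A \emph{$k$-coloring} of a graph $G$ assigns one of $k$ colors to each vertex so that the ends of each edge differ. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number. For a set $\mathcal F$ of graphs, $G$ is \emph{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$. As usual, $P_t$ and $K_t$ are the path and the complete graph of order $t$, and $K_{s,t}$ is a complete bipartite graph. The \emph{diamond} is $K_4$ minus an edge.

Following Gy\'arf\'as~\cite{Gya}, a hereditary class is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. For a class containing imperfect graphs, the smallest additive bound one can hope for is $\chi\le\omega+1$. This is called the \emph{Vizing bound}, because Vizing's edge-coloring theorem~\cite{Viz} establishes it for line graphs. Kierstead~\cite{Kie} extended it to all $\{K_{1,3},K_5-e\}$-free graphs. A pair $\{A,B\}$ of connected graphs is a \emph{Vizing pair} if all $\{A,B\}$-free graphs satisfy the Vizing bound. Randerath~\cite{Ran98} initiated the study of the following problem; see also the survey~\cite{SR}.

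\begin{problem}[\cite{Ran98}]\label{prob}
Determine all Vizing pairs.
\end{problem}

One member of a Vizing pair must be a tree, and four trees are relevant here. The \emph{chair} and the tree $\E$ arise from $K_{1,3}$ by subdividing one edge and two edges, respectively; $\E$ is also known as $S_{1,2,2}$. The \emph{trident} arises from $K_{1,4}$ by subdividing two edges. The tree $\HH$ has two adjacent vertices of degree three and four leaves.

Problem~\ref{prob} is solved for pairs containing the triangle. Randerath~\cite{Ran98,Ran04} showed that a tree forming a Vizing pair with $K_3$ must be an induced subgraph of $\HH$ or of the trident, and that $\{\E,K_3\}$ and $\{\HH,K_3\}$ are Vizing pairs. Schroeder, Wang and Yu~\cite{SWY} proved his conjecture that the trident also forms a Vizing pair with $K_3$.

Triangle-free graphs are diamond-free, so the same necessary condition applies to pairs containing the diamond. Among trees of maximum degree at most three, it leaves exactly the subtrees of $\E$ and $\HH$. Randerath~\cite{Ran98} proved that $P_5$ and the chair form Vizing pairs with the diamond, which covers all proper subtrees of these two trees. For $\E$ itself, Karthick and Maffray~\cite{KM} obtained the Vizing bound under the further assumption that the graph is $P_6$-free. To our knowledge, the cases of $\E$ and $\HH$ have both remained undecided. We settle the first.

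\begin{theorem}\label{thm:E}
Every $\{\E,\dia\}$-free graph $G$ satisfies $\chi(G)\le\omega(G)+1$.
\end{theorem}

Together with Randerath's necessary condition, this gives the following classification.

\begin{corollary}
Let $A\ne\HH$ be a tree of maximum degree at most three. Then $\{A,\dia\}$ is a Vizing pair if and only if $A$ is an induced subgraph of $\E$.
\end{corollary}

For the remaining subcubic tree, we obtain the Vizing bound from clique number six onward.

\begin{theorem}\label{thm:H}
Every $\{\HH,\dia\}$-free graph $G$ satisfies $\chi(G)\le\max\{7,\omega(G)+1\}$.
\end{theorem}

The value $\omega+1$ is attained in both classes for every $\omega\ge2$. Subdividing one edge of $K_{\omega,\omega}$ gives a triangle-free graph with $\omega^2+1$ edges and no matching of size $\omega+1$. Its line graph is $\{K_{1,3},\dia\}$-free, has clique number $\omega$, and is not $\omega$-colorable.

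For Theorem~\ref{thm:E}, we find a stable set meeting all maximum cliques of a minimal counterexample. This reduction is standard; see King~\cite{King} for its combination with independent transversals. We first show that the maximum cliques are disjoint and then study the matchings between them, a scheme used by Lan and Wang~\cite{LW} for $\{P_7,\dia\}$-free graphs. For Theorem~\ref{thm:H}, exchanges in a maximum stable set produce a color class whose removal leaves an edge-coloring problem. The last step is the argument of Berge and Fournier~\cite{BF} for Vizing's theorem.

We do not decide whether $\{\HH,\dia\}$ is a Vizing pair, since Theorem~\ref{thm:H} and Randerath's triangle-free result leave three clique numbers uncovered. All other candidate trees contain $K_{1,4}$.

\begin{problem}
Does the Vizing bound hold for $\{\HH,\dia\}$-free graphs of clique number three, four or five? Is $\{K_{1,4},\dia\}$ a Vizing pair?
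\end{problem}

\section{Preliminaries}

We write $N(v)$ for the neighborhood of $v$ and $N[v]=N(v)\cup\{v\}$. For an edge $uv$, put
\[
D(u,v)=N(u)\sm N[v].
\]
Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A graph is \emph{$r$-choosable} if it can be colored from any lists of size $r$.

\subsection{Coloring tools}

We use the following known results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}
\item \textup{(Vizing~\cite{Viz}, Fournier~\cite{Fou})} A graph of maximum degree at most $d$ in which no two vertices of degree $d$ are adjacent is $d$-edge-colorable.
\item \textup{(Brooks~\cite{Bro})} For $d\ge3$, a $K_{d+1}$-free graph of maximum degree at most $d$ is $d$-colorable.
\item \textup{(Haxell~\cite{Hax})} For $d\ge1$, if the vertex set of a graph of maximum degree at most $d$ is partitioned into parts of size at least $2d$, then some stable set meets every part.
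\item \textup{(Erd\H{o}s, Rubin and Taylor~\cite{ERT})} The graphs $K_{2,2}$ and $K_{2,3}$ are $2$-choosable.
\item \textup{(Alon and Tarsi~\cite{AT})} Every $4$-regular bipartite graph is $3$-choosable.
\item \textup{(Randerath~\cite{Ran98,Ran04})} Every $\{\E,K_3\}$-free graph is $3$-colorable.
\end{enumerate}
\end{theorem}

\subsection{Cells and criticality}

The following properties of diamond-free graphs are immediate, and we use them without comment. A vertex outside a maximal clique has at most one neighbor in it. Hence each edge lies in a unique maximal clique, and two maximal cliques through a vertex are otherwise disjoint and anticomplete. In particular, each neighborhood induces a disjoint union of cliques. The common neighbors of two nonadjacent vertices form a stable set.

A \emph{cell} is a maximal clique with at least three vertices. An edge is \emph{thick} if it lies in a cell, and \emph{thin} otherwise. Let $T(v)$ be the set of \emph{thin neighbors} of $v$, that is, the vertices joined to $v$ by thin edges. No vertex of $T(v)$ has a neighbor in $N(v)$. A vertex is \emph{loose} if it lies in at most one cell. It is a \emph{joint} if it lies in exactly two cells and in no other maximal clique, and a \emph{hub} if it lies in at least three cells.

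Any set $J$ of joints induces the line graph of a simple graph $F_J$. The vertices of $F_J$ are the cells, and each member of $J$ is an edge between its two cells.

\begin{lemma}\label{lem:crit}
Let $k\ge4$, and let $G$ be a diamond-free graph with $\omega(G)\le k-1$. Suppose that $G$ is not $k$-colorable but all its proper induced subgraphs are.
\begin{enumerate}
\item The graph $G$ is connected, has no clique cutset, and has minimum degree at least $k$. Moreover, $N(x)\sm N(y)\ne\emptyset$ for all distinct vertices $x,y$.
\item Every vertex has at least two neighbors outside each clique containing it. Consequently, a loose vertex has at least two thin neighbors, and a vertex that is not a joint lies in at least three maximal cliques.
\item No induced four-cycle consists of loose vertices with exactly two thin neighbors each.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) lists standard properties of vertex-critical graphs. For its last assertion, if $N(x)\subseteq N(y)$, then a coloring of $G-x$ extends by copying the color of $y$. Part (b) follows from the degree bound and $\omega(G)\le k-1$. The vertices of a cycle as in (c) have degree at most $k$. A $k$-coloring of the rest of $G$ leaves two colors for each of them, so it extends by Theorem~\ref{thm:tools}(d).
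\end{proof}

\section{Cells in \texorpdfstring{$\E$}{E}-free graphs}\label{sec:cells}

In this section and the next, $G$ is a counterexample to Theorem~\ref{thm:E} of minimum order, and $\omega=\omega(G)$. Theorem~\ref{thm:tools}(f) gives $\omega\ge3$, so Lemma~\ref{lem:crit} applies with $k=\omega+1$. We write $(c;aa',bb';d)$ for the copy of $\E$ with edges $ca,aa',cb,bb',cd$.

A \emph{claw} $(c;a,b,d)$ consists of a vertex $c$ and three pairwise nonadjacent neighbors of $c$. The \emph{private set} of $a$ in this claw is $N(a)\sm(N[c]\cup N(b)\cup N(d))$, and similarly for $b$ and $d$.

\begin{lemma}\label{lem:private}
The three private sets of a claw are pairwise complete. If all three are nonempty, each has exactly one vertex.
\end{lemma}
\begin{proof}
Nonadjacent private vertices $a',b'$ of $a,b$ give an induced $(c;aa',bb';d)$. Suppose that $a$ has two private vertices and that $b,d$ have private vertices $b',d'$. The first two are common neighbors of $a$ and $b'$, so they are nonadjacent. With $b'$ and $d'$ they induce a diamond.
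\end{proof}

\subsection{Vertices in two cells}

\begin{lemma}\label{lem:Etypes}
Every vertex of $G$ is loose or a joint, and some vertex is loose.
\end{lemma}
\begin{proof}
Suppose that $c$ lies in two cells and has a neighbor $d$ in neither. Choose $a_1,a_2\ne c$ in the first cell and $b_1,b_2\ne c$ in the second, and put $X=\{a_1,a_2,b_1,b_2\}$. Write $O(x)=D(x,c)$ for $x\in X$, and $U=D(d,c)$. Each of these five sets has at least two vertices. No $u\in U$ has two neighbors in $X$: up to symmetry they would be $a_1,b_1$, and $(u;a_1a_2,b_1b_2;d)$ would be induced.

\emph{The sets $O(x)$ are pairwise disjoint.} Otherwise we may assume that there is a vertex $w\in O(a_1)\cap O(b_1)$. Then $w\notin U$. Let $u\in U$, and suppose that $u$ is adjacent to neither $a_1$ nor $a_2$. Lemma~\ref{lem:private} shows that $u$ is adjacent to $w$: use the claw $(c;b_1,d,a_2)$ if $ub_2$ is an edge, and $(c;a_1,d,b_2)$ otherwise. Since $(w;ud,a_1a_2;b_1)$ is not induced, $u$ is adjacent to $b_1$.

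By symmetry, every vertex of $U$ is adjacent to $w$ and to one of $a_1,b_1$. The set $U$ is stable, because it is complete to $\{d,w\}$. Diamond-freeness now gives $U=\{u,u'\}$, where $ua_1$ and $u'b_1$ are edges. As $d$ has degree at least four, it has a neighbor $d'\in N(c)$. Then $(d;ua_1,u'b_1;d')$ is induced, a contradiction.

\emph{Each $O(x)$ lies in $U$.} Put $W(x)=O(x)\sm U$. The private sets of $(c;a_i,b_j,d)$ are $W(a_i)$, $W(b_j)$ and $U\sm(O(a_i)\cup O(b_j))$. Suppose that $W(a_1)$ and $W(b_1)$ are nonempty. By Lemma~\ref{lem:private}, at most one vertex of $O(a_2)\cup O(b_2)$ lies in $U$. Thus $W(a_2)$ and $W(b_2)$ are nonempty, and we may assume that $|W(a_2)|\ge2$. The same lemma gives $U\subseteq O(a_2)\cup O(b_j)$ for $j=1,2$. Hence $U\subseteq O(a_2)$ and $|U|\le1$, a contradiction.

By symmetry we may therefore assume that $O(b_1)\cup O(b_2)\subseteq U$. Choose $u\in O(b_1)$ and $u'\in O(b_2)$. A vertex $w\in W(a_1)$ would be adjacent to both by Lemma~\ref{lem:private}. Then $u,u'$ would be nonadjacent, and $(w;a_1a_2,ub_1;u')$ would be induced. So $W(a_1)=\emptyset$, and likewise $W(a_2)=\emptyset$.

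\emph{The contradiction.} Each $O(x)$ is complete to $\{x,d\}$, so its vertices lie in different components of $G[U]$, which is a disjoint union of cliques. If distinct $u,u'\in O(x)$ had neighbors $v,v'\in U$, respectively, then $(x;uv,u'v';c)$ would be induced. We can therefore choose $u\in O(a_1)$, $u'\in O(b_1)$ and $u''\in O(a_2)$ isolated in $G[U]$. Now $(d;ua_1,u'b_1;u'')$ is induced.

This proves the first assertion. If all vertices were joints, $G$ would be the line graph of a simple graph of maximum degree $\omega$. It would then be $(\omega+1)$-colorable by Theorem~\ref{thm:tools}(a).
\end{proof}

\subsection{A joint with a loose neighbor}

\begin{lemma}\label{lem:mixed}
Let $K,L$ be the cells of a joint $z$, and let $c\in K$ be loose.
\begin{enumerate}
\item Every vertex of $L$ has at most one neighbor in $T(c)$.
\item Suppose that $y\in T(c)$ has no neighbor in $L$, and let $x\in T(c)\sm\{y\}$. Then $L=\{z,z_1,z_2\}$, where $xz_1$ is an edge and $N(y)\sm N(x)\subseteq N(z_2)$.
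\item Suppose that $x\in T(c)$ has a neighbor $z_1\in L$. Then $D(x,z_1)\sm\{c\}$ is nonempty. For all $q\in K\sm\{c,z\}$ and $z_2\in L\sm\{z,z_1\}$, each of its vertices is adjacent to $q$ or $z_2$.
\item One of $K,L$ is a triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $N[z]=K\cup L$. For (a), suppose that distinct $x,y\in T(c)$ are adjacent to $z_1\in L$. Then $z_1\ne z$, and $z_1$ lies in three maximal cliques. Thus it is loose and $x,y\in T(z_1)$. Choose $x'\in N(x)\sm N(y)$ and $y'\in N(y)\sm N(x)$; both lie outside $K\cup L$. Choose also $q\in K\sm\{c,z\}$ and $z_2\in L\sm\{z,z_1\}$. Lemma~\ref{lem:private}, applied to $(c;x,y,z)$ and $(z_1;x,y,z)$, shows that $x'y'z_2$ and $x'y'q$ are triangles. Together they form a diamond.

For (b), each $y'\in N(y)\sm N(x)$ lies outside $K\cup L$ and is private to $y$ in $(c;x,y,z)$. It is therefore complete to $L\sm(\{z\}\cup N(x))$. Such a vertex $y'$ exists, and each of $x,y'$ has at most one neighbor in $L$. This gives (b).

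In (c), the vertex $x$ lies in at least three maximal cliques, so there is a vertex $e\in D(x,z_1)\sm\{c\}$. For any such $e$, the only possible extra edges in $(x;cq,z_1z_2;e)$ are $eq$ and $ez_2$.

Finally, (b) supplies a vertex $x$ as in (c). The vertex $e$ lies outside $K\cup L$. If $|K|,|L|\ge4$, we can choose both $q$ and $z_2$ nonadjacent to $e$, contrary to (c).
\end{proof}

\section{Stable sets meeting all maximum cliques}

We keep the graph $G$ of Section~\ref{sec:cells}.

\subsection{Clique number at least four}

\begin{proposition}\label{prop:four}
If $\omega\ge4$, then some stable set meets every maximum clique of $G$.
\end{proposition}
\begin{proof}
Call a cell \emph{pure} if all its vertices are joints, and \emph{impure} otherwise.

\emph{A pure cell $L$ with $|L|\ge4$ that meets an impure cell meets no other pure cell.} Let $L$ meet a cell $K$ at $z$, and let $c\in K$ be loose. By Lemma~\ref{lem:mixed}(d), $|K|=3$, so $|T(c)|\ge\omega-1\ge|L|-1$. By parts (a) and (b) of that lemma, the vertices of $T(c)$ have distinct neighbors in $L\sm\{z\}$. Thus every vertex of $L$ has a loose neighbor, which must lie in its second cell. This proves the assertion.

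\emph{Pure cells are pairwise disjoint.} Suppose not. Since $G$ is connected and has a loose vertex, some pure cell $L$ meets both another pure cell $L'$ and an impure cell $K$. By the previous paragraph, $L=\{z,z_1,z_2\}$, where $z\in K$ and $z_2\in L'$. The degree of $z_2$ gives $|L'|=\omega\ge4$.

Let $c\in K$ be loose. As $z_2$ has no loose neighbor, Lemma~\ref{lem:mixed}(a) shows that some $y\in T(c)$ has no neighbor in $L$. By Lemma~\ref{lem:mixed}(b), $y$ has a neighbor $y'$ adjacent to $z_2$. Then $y'\in L'$, and the second cell of $y'$ contains the loose vertex $y$. So $L'$ meets an impure cell as well as $L$, contrary to the previous paragraph.

\emph{The transversal.} Two intersecting cells of size at least four would both be pure, by Lemma~\ref{lem:mixed}(d). Such cells are therefore pairwise disjoint. In particular, a joint in a maximum clique has exactly two neighbors outside that clique.

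Suppose that a loose vertex $c$ of a maximum clique $Q$ has neighbors $s\in R$ and $s'\in R'$ in two other maximum cliques. Choose $r\in R\sm\{s\}$ nonadjacent to $s'$. Then choose $r'\in R'\sm\{s'\}$ adjacent to neither $s$ nor $r$, and $q\in Q\sm\{c\}$ adjacent to neither $r$ nor $r'$. These choices are possible since $\omega\ge4$, and $(c;sr,s'r';q)$ is induced, a contradiction.

Hence the edges between distinct maximum cliques form a graph of maximum degree at most two. Apply Theorem~\ref{thm:tools}(c) to this graph, with the maximum cliques as parts.
\end{proof}

\subsection{Clique number three}

\begin{lemma}\label{lem:eight}
Every $\{K_4,\dia\}$-free graph on at most eight vertices is $3$-colorable.
\end{lemma}
\begin{proof}
By Brooks' theorem we may assume that some vertex $u$ has degree at least four. The set $Z$ of vertices outside $N[u]$ has size at most three. Give color $3$ to $u$ and to a maximum stable subset of $Z$. At most two vertices of $Z$ remain. If two remain, then $Z$ is a triangle, so they have no common neighbor in $N(u)$. Give the remaining vertices distinct colors from $\{1,2\}$, and give the neighbors of each in $N(u)$ the opposite color. The set $N(u)$ induces a graph of maximum degree at most one, and no vertex of $Z$ is adjacent to both ends of one of its edges. So the coloring is proper and extends to all of $N(u)$.
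\end{proof}

\begin{lemma}\label{lem:disjoint}
If $\omega=3$, then the triangles of $G$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Otherwise $G$ has a joint. By Lemma~\ref{lem:Etypes} and connectedness, some joint $z$ has a loose neighbor $c$. Let its cells be $K=\{z,c,q\}$ and $L=\{z,z_1,z_2\}$. By Lemma~\ref{lem:mixed}(b), we may assume that some $x\in T(c)$ is adjacent to $z_1$. Let $Y$ be the set of vertices at distance two from $z$, and $Z$ the set of vertices at greater distance. Call a vertex of $Y$ \emph{open} if it has a neighbor in $Z$.

\emph{An open vertex has exactly one neighbor in $N(z)$, and that neighbor is a joint.} By Lemma~\ref{lem:mixed}(c), a vertex of $T(c)$ with a neighbor in $L$ is not open. By part (b), neither is any other vertex of $T(c)$. The same holds for every loose neighbor of $z$ in place of $c$. A vertex of $Y$ adjacent to two joints of $N(z)$ lies in two cells meeting $N(z)$. By Lemma~\ref{lem:Etypes} it has no neighbor outside these cells, so it is not open.

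\emph{No neighbor of $x$ is open.} Let $e\in D(x,z_1)\sm\{c\}$, so that $e\in Y$. If $e$ has a neighbor $p\in Z$, then $e$ is nonadjacent to $q$ or to $z_2$. Accordingly, $(x;cq,ep;z_1)$ or $(x;z_1z_2,ep;c)$ is induced. Thus no such $e$ is open. Fix one. If a common neighbor $m$ of $x$ and $z_1$ had a neighbor $p\in Z$, then $(x;cz,mp;e)$ would be induced. This proves the assertion, for every vertex of $T(c)$ with a neighbor in $L$ as well as for $x$.

\emph{The set $Z$ is empty.} Let $w$ be open. It is not adjacent to $c$. If it were adjacent to $z_1$, then $z_1$ would be a joint whose second cell contains $x$ and $w$, which is impossible. Suppose that $w$ is adjacent to $q$, and hence to none of $x,z_1,z_2$. Choose $y\in T(c)\sm\{x\}$. By Lemma~\ref{lem:mixed}(a), $yz_1$ is not an edge. Nor is $yw$: this follows from the previous paragraph if $y$ has a neighbor in $L$, and from Lemma~\ref{lem:mixed}(b) otherwise. So $(c;xz_1,qw;y)$ is induced, a contradiction. Hence all open vertices lie in the second cell of $z_2$. Since $G$ is connected and has no clique cutset, $Z=\emptyset$.

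\emph{The coloring.} Let each vertex of $Y$ divide one unit equally among its neighbors in $N(z)$. A joint of $N(z)$ receives at most $2$. By Lemma~\ref{lem:mixed}(a) and (b), a loose vertex receives at most $1+\frac12+\frac12$. Thus $|Y|\le8$ and $|V(G)|\le13$.

By Brooks' theorem, some vertex $v$ has degree at least five. It is not a joint, so it is loose. Hence some stable set $I\subseteq N(v)$ omits at most one neighbor of $v$, and $|I|\ge4$. Lemma~\ref{lem:eight} gives a $3$-coloring of $G-I-v$, which extends to $v$. A fourth color on $I$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
If $\omega=3$, then some stable set meets every triangle of $G$.
\end{proposition}
\begin{proof}
The triangles are disjoint by Lemma~\ref{lem:disjoint}, and the edges between any two of them are thin and form a matching. Call two triangles \emph{matched} if this matching has three edges.

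Let $Q,R,R'$ be distinct triangles, and let $c\in Q$ have neighbors $s\in R$ and $s'\in R'$. We shall show that $R$ and $R'$ are matched. Since $(c;sr,s'r';q)$ is not induced for either $q\in Q\sm\{c\}$, we have the following rule.
\begin{quote}
$(*)$ If $r\in R\sm\{s\}$ and $r'\in R'\sm\{s'\}$, and none of $rs'$, $r's$, $rr'$ is an edge, then $r$ and $r'$ are adjacent to different vertices of $Q\sm\{c\}$.
\end{quote}

\emph{Step 1: $s$ has a neighbor in $R'$, or $s'$ has a neighbor in $R$.} Suppose not. Write $R=\{s,r_1,r_2\}$ and $R'=\{s',r_1',r_2'\}$ so that neither $r_1r_1'$ nor $r_2r_2'$ is an edge. Applying $(*)$ to these two pairs shows that $r_1$ and $r_2'$ have the same neighbor in $Q$. They are therefore nonadjacent, and they violate $(*)$.

\emph{Step 2: if $R,R'$ are not matched, then both alternatives of Step~1 hold.} By symmetry, let $R=\{s,r_1,r\}$, where $s'r_1$ is an edge. Write $R'=\{s',r_1',r'\}$, where $r'$ has no neighbor in $R$. By $(*)$ we may write $Q=\{c,q,q'\}$, where $qr$ and $q'r'$ are edges. Since $q'r_1'$ is not an edge, $(*)$ shows that $r_1'$ is adjacent to $s$ or $r$. Suppose that it is adjacent to $r$. Apply Step~1 to the neighbors $q,r_1'$ of $r$. As $cs'$ and $q'r'$ are edges, this forces the edge $qr_1'$. The triangle $qrr_1'$ contradicts Lemma~\ref{lem:disjoint}. So $sr_1'$ is an edge, as required.

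\emph{Step 3: $R,R'$ are matched.} Suppose not, and keep the notation of Step~2. Consider the neighbors $c\in Q$ and $r_1'\in R'$ of $s$. Whether or not $Q,R'$ are matched, Step~2 shows that $r_1'$ has a neighbor in $Q$, and this must be $q$. Now Step~2, applied to the neighbors $r,r_1'$ of $q$, gives $r$ a neighbor in $R'$. With $s'r_1$ and $sr_1'$, this makes three edges between $R$ and $R'$, a contradiction.

\emph{The transversal.} Let $\mathcal K$ be a maximal family of at least two pairwise matched triangles. Suppose that a triangle $U\notin\mathcal K$ has an edge to a vertex of some $R\in\mathcal K$. That vertex has a neighbor in every $R'\in\mathcal K\sm\{R\}$, so $U$ is matched to every such $R'$. Then a vertex of $R'$ has neighbors in $U$ and $R$, so $U$ is also matched to $R$, contrary to maximality. Thus no edge joins a triangle of $\mathcal K$ to a triangle outside $\mathcal K$. Choose two vertices $c,q$ of one triangle of $\mathcal K$. The vertex $q$ and the neighbors of $c$ in the other triangles of $\mathcal K$ form a stable set meeting all members of $\mathcal K$.

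Treat every such family in this way. In each remaining triangle, every vertex has at most one neighbor in other triangles. Theorem~\ref{thm:tools}(c), with $d=1$, completes the stable set.
\end{proof}

\section{Layers in \texorpdfstring{$\HH$}{H}-free graphs}\label{sec:H}

In this section, $G$ is a counterexample to Theorem~\ref{thm:H} of minimum order. Lemma~\ref{lem:crit} applies with $k=\max\{7,\omega(G)+1\}$. Since $G$ is $\HH$-free, for every edge $uv$ and every two nonadjacent vertices $a,a'\in D(u,v)$,
\begin{equation}\label{eq:H}
D(v,u)\sm(N(a)\cup N(a'))\text{ is a clique, possibly empty.}
\end{equation}
A loose vertex is \emph{anchored} if it lies in a cell of size at least four. As $k\ge7$, every loose vertex with at most four thin neighbors is anchored.

\subsection{Hubs and thin neighbors}

\begin{lemma}\label{lem:hub}
Both ends of every thin edge are loose, so every vertex is loose, a joint or a hub. If a neighbor $v$ of a hub is not a joint, then $v$ is anchored and $T(v)$ consists of two anchored vertices. In particular, the hubs form a stable set.
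\end{lemma}
\begin{proof}
Let $uv$ be an edge such that $v$ is not a joint and $u$ lies in two cells avoiding $v$. We first show that $|D(v,u)|\le4$. Choose two vertices other than $u$ in each of these cells. They form four nonadjacent pairs. Say that a pair \emph{fails} on a component of $G[D(v,u)]$ if some vertex of the component has no neighbor in the pair. By \eqref{eq:H}, each pair fails on at most one component. The edges between a component and either cell form a matching. Hence at least one pair fails on a component of size one, at least two on a component of size two, and all four on a larger component. There are at least two components, so $|D(v,u)|\le4$.

If $uv$ is thin, then $v$ is not a joint and $|D(v,u)|\ge k-1\ge6$. This proves the first assertion.

Now let $u$ be a hub and $v$ a neighbor that is not a joint. Since $|D(v,u)|\le4$, the cell containing $uv$ has at least four vertices. Consequently, \emph{if a cell through a hub is a triangle, its other two vertices are joints}.

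Let $b,b'\in D(v,u)$ be nonadjacent. By \eqref{eq:H}, some cell through $u$ avoiding $v$ is a triangle $\{u,a,a'\}$ such that $ab$ and $a'b'$ are edges. Thus $a,a'$ are joints. Their second cells contain $b$ and $b'$, respectively, and have size $k-1$ by the degree bound.

If $vb$ is thin, then $b$ is loose. If $vb$ is thick, then $v$ is a hub, and $|D(v,u)|\le4$ shows that the cell containing $vb$ is a triangle, so $b$ is a joint. In either case, $b$ lies in just one cell avoiding $v$. Therefore $b$ determines $a$, hence $a'$, and hence $b'$, which is the only neighbor of $v$ in the second cell of $a'$. So each vertex of $D(v,u)$ has exactly one nonneighbor in $D(v,u)$. As this set induces a disjoint union of cliques, it equals $\{b,b'\}$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $u$ be a loose vertex in a cell $K$, and let $x,y\in T(u)$ be distinct.
\begin{enumerate}
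\item Suppose that $u$ is anchored. If $x$ lies in a cell, then $T(x)\subseteq N(y)$. Otherwise $|N(x)\sm N(y)|\le1$.
\item If $|T(y)|\le3$, then $x$ is anchored and $T(x)\subseteq N(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P=N(x)\sm N(y)$. If $p,p'\in P$ are nonadjacent, then \eqref{eq:H}, applied to the edge $ux$, shows that each vertex of $K\sm\{u\}$ is adjacent to $p$ or $p'$. In that case $|K|=3$, and $p,p'$ are adjacent to different vertices of $K\sm\{u\}$. Thus $P$ is a clique in (a).

In (b), the vertices $x,y$ have at most four common neighbors, so $|P|\ge3$. If $P$ is not a clique, some vertex of $P$ has two nonneighbors $p,p'\in P$. These have the same neighbor $q\in K\sm\{u\}$. As common neighbors of $x$ and $q$, they are nonadjacent, contrary to the previous paragraph. So $P$ is a clique here too, and $x$ is anchored.

If $x$ lies in a cell, then the clique $P$ meets this cell, and so contains no thin neighbor of $x$. If $x$ lies in no cell, then $|P|\le1$.
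\end{proof}

\subsection{Complete bipartite layers}

A \emph{layer} is the vertex set of a component of the graph formed by the loose vertices and the thin edges. The subgraph of $G$ induced by a layer may also have thick edges. If this subgraph is bipartite, its thick edges form a matching.

\begin{lemma}\label{lem:complete}
If $|T(u)|\le3$ and all vertices of $\{u\}\cup T(u)$ are anchored, then the layer of $u$ induces a complete bipartite graph.
\end{lemma}
\begin{proof}
Let $K$ be the cell of $u$, and put $A=T(u)$ and $P=\bigcup_{a\in A}T(a)$. By Lemma~\ref{lem:twins}(a), $P$ is complete to $A$, and hence stable. By Lemma~\ref{lem:twins}(b), every $p\in P$ is anchored and satisfies $T(p)\subseteq N(u)$. If $T(p)\subseteq A$ for all $p\in P$, the layer is $P\cup A$ and we are done.

Otherwise some $p\in P$ has a thin neighbor $w\in K\sm\{u\}$. Choose $p$ with $|T(p)\cap A|$ maximum. For every $a\in T(p)\cap A$, Lemma~\ref{lem:twins}(a), applied at $p$, gives
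\begin{equation}\label{eq:aw}
T(a)\subseteq N(w)\quad\text{and}\quad T(w)\subseteq N(a).
\end{equation}
Suppose that $T(p)\cap A$ contains two vertices $a,a'$. A loose vertex adjacent to both is a thin neighbor of at least one. Hence \eqref{eq:aw} shows that $w$ is complete to $P$ and that $T(w)\subseteq P$. Each vertex of $P\sm\{u\}$ has $w$ as its only neighbor in $K$. So the layer induces a complete bipartite graph with sides $P$ and $A\cup\{w\}$.

In the remaining case, $T(p)=\{a,w\}$ and $A=\{a,a'\}$, where $pa'$ is thick. A vertex $p'\in T(a)\sm\{u,p\}$ would be adjacent to $w$ and $a'$. Both edges would be thin, since $p'$ is adjacent to neither $u$ nor $p$. This contradicts the choice of $p$, so $T(a)=\{u,p\}$. By \eqref{eq:aw}, $T(w)$ consists of $p$ and one vertex of the cell of $a$. The four-cycle $uapw$ now contradicts Lemma~\ref{lem:crit}(c).
\end{proof}

\begin{lemma}\label{lem:reduce}
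No layer induces any of the following:
\begin{enumerate}
\item $K_{2,2}$ or $K_{2,3}$;
\item $K_{3,3}$ with a thick edge, or $K_{3,4}$ with at least two thick edges;
\item $K_{4,4}$ with four thick edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $k$-coloring of the graph outside the layer. It leaves a list of at least two colors at every vertex of the layer, and of at least three at each end of a thick edge of the layer. It suffices to color the layer from these lists. In (a) and (c), use Theorem~\ref{thm:tools}(d) and (e).

In (b), shorten the lists so that those on one side $P$ have sizes $3,2,2$, while the other side $Q$ has two lists of size two and at most two of size three. We need to color $P$ without using all colors of any list on $Q$. If the lists on $P$ are disjoint, there are twelve colorings of $P$, and at most $3+3+1+1$ of them fail.

Otherwise use one color $\gamma$ on two vertices of $P$. Some choice for the third vertex succeeds, unless its list has size two and avoids $\gamma$, and both short lists on $Q$ contain $\gamma$. In that case delete $\gamma$ from the lists on $P$, leaving sizes $2,2,1$. The short lists on $Q$ can no longer be exhausted. If two of the new lists meet, color $P$ with at most two colors. If not, there are four different triples of colors for $P$, and at most two of them fail.
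\end{proof}

\subsection{Edges between layers}

A thick edge $uv$ with loose ends is a \emph{conflict} if no thin edge joins $T(u)$ to $T(v)$. Every edge between different layers is a conflict.

\begin{lemma}\label{lem:conflict}
There are no conflicts.
\end{lemma}
\begin{proof}
Call an end of a conflict \emph{marked}, and let $uv$ be any conflict. The edges between the stable sets $T(u)=D(u,v)$ and $T(v)=D(v,u)$ are thick and have loose ends, so they form a matching. By \eqref{eq:H}, this matching is nonempty and $|T(u)|,|T(v)|\le3$. Moreover, if $|T(u)|=3$, then the matching covers $T(v)$. In particular, marked vertices are anchored.

\emph{Every edge $ab$ of this matching is a conflict.} Let $a\in T(u)$ and $b\in T(v)$, and suppose that $u'v'$ is thin, where $u'\in T(a)$ and $v'\in T(b)$. We have $T(u')\subseteq N(u)$, by Lemma~\ref{lem:twins}(b) if $u'\ne u$. Thus either $v'\in T(u)$, or $v'$ lies in the cell of $uv$ and equals $v$. Accordingly, $v'b$ or $au'$ is a thin edge between $T(u)$ and $T(v)$, a contradiction.

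So each marked vertex has a marked thin neighbor, and it has at least two if it has three thin neighbors. By Lemma~\ref{lem:twins}(b), all vertices of $T(u)$ are anchored. By Lemma~\ref{lem:complete}, the layer $\Lambda$ of $u$ induces a complete bipartite graph. Both sides contain marked vertices, so each has two, three or four vertices. A marked vertex opposite a side of size four lies on a thick edge of $G[\Lambda]$.

\emph{Small layers.} If one side has size two, then $G[\Lambda]$ has no thick edge, because every vertex has two thin neighbors. The other side then has size at most three, contrary to Lemma~\ref{lem:reduce}(a).

Suppose that $G[\Lambda]=K_{3,4}$. Take a marked vertex $p$ on the smaller side and a marked vertex $a\in T(p)$. The vertex $p$ lies on a thick edge of $G[\Lambda]$. Either $a$ lies on a second one, or $|T(a)|=3$ and a second marked neighbor of $a$ does. Both contradict Lemma~\ref{lem:reduce}(b). By the same lemma, $G[\Lambda]$ is therefore either $K_{4,4}$, or $K_{3,3}$ with no thick edge.

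\emph{The remaining layers.} This applies to every conflict, so every marked vertex has exactly three thin neighbors. The matchings above are then perfect, and all vertices of $\Lambda$ are marked. Lemma~\ref{lem:reduce}(c) excludes $K_{4,4}$.

Thus $\Lambda$ and the layer $\Lambda'$ of $v$ both induce $K_{3,3}$ with no thick edge, and they are distinct. The perfect matchings from $T(u)$ to $T(v)$ and from $T(a)$ to $T(b)$ join their sides in pairs. Any further edge between the layers would put two vertices of one layer in a common cell. Hence $G[\Lambda\cup\Lambda']$ is $4$-regular and bipartite, and each of its vertices has at most $k-3$ neighbors outside it. By Theorem~\ref{thm:tools}(e), a $k$-coloring of the rest of $G$ extends to $G$, a contradiction.
\end{proof}

\subsection{Exchanges in a maximum stable set}

\begin{proposition}\label{prop:cover}
Every layer $\Lambda$ contains a stable set that meets all its thin edges and is anticomplete to the hubs.
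\end{proposition}
\begin{proof}
First suppose that some $v\in\Lambda$ is adjacent to a hub, which then lies in the cell of $v$. By Lemmas~\ref{lem:hub} and~\ref{lem:complete}, $G[\Lambda]$ is complete bipartite and $|T(v)|=2$. If $vw$ were a thick edge of $G[\Lambda]$, then $w$ would be adjacent to the same hub. This would give $|T(w)|=2$ and $G[\Lambda]=K_{3,3}$, contrary to Lemma~\ref{lem:reduce}(b). So $T(v)$ is one side of $G[\Lambda]$. The other has at least four vertices by Lemma~\ref{lem:reduce}(a). Each vertex of $T(v)$ therefore has at least three thin neighbors, and is adjacent to no hub by Lemma~\ref{lem:hub}. Thus $T(v)$ is the required set.

Assume from now on that $\Lambda$ is anticomplete to the hubs. By Lemma~\ref{lem:conflict}, all neighbors of $\Lambda$ outside $\Lambda$ are joints. Let $\alpha$ be the largest size of a stable subset of $\Lambda$. Call an edge $sy$ of $G[\Lambda]$ \emph{critical} if some stable set $I\subseteq\Lambda\sm\{s,y\}$ of size $\alpha-1$ is anticomplete to $\{s,y\}$. We call $I$ a \emph{witness}.

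It suffices to show that there is no critical edge. Indeed, let $S\subseteq\Lambda$ be stable of size $\alpha$. Then every vertex of $\Lambda\sm S$ has at least two neighbors in $S$, and a thin edge in $\Lambda\sm S$ would give an induced $\HH$.

\emph{The exchange.} Let $sy$ be critical with witness $I$. A \emph{rung} of $sy$ is a thin edge $ab$ with $a\in D(s,y)$ and $b\in D(y,s)$; its ends lie in $\Lambda$. Let $M(a)$ be the set of vertices joined to $a$ by rungs, and define $M(b)$ in the same way.

Let $ab$ be a rung. Since $I\cup\{y,a\}$ is not stable, $a$ has a neighbor $t\in I$. Similarly, $b$ has a neighbor $t'\in I$, and $t'\ne t$ because $ab$ is thin. If $a$ had two neighbors in $I$, these would form an induced $\HH$ with $a,b,y,t'$. Thus \emph{each end of a rung has exactly one neighbor in the witness}. It follows that $at$ is critical, with witness $(I\sm\{t\})\cup\{y\}$.

Every vertex of $M(a)$ lies in $D(a,t)$ and has two neighbors in this new witness. Hence
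\begin{equation}\label{eq:rung}
\text{no rung of $at$ has an end in $M(a)$.}
\end{equation}
The edges between $M(a)$ and $D(t,a)$ are therefore thick. They form a matching: each vertex of $M(a)$ lies in at most one cell, and a vertex of $D(t,a)$ with two neighbors in $M(a)$ would be a hub. Since $D(t,a)$ is not a clique, \eqref{eq:H} gives
\begin{equation}\label{eq:three}
|M(a)|\le3.
\end{equation}
If $|M(a)|\ge2$, then \eqref{eq:H} also shows that $D(t,a)$ has no stable set of size four, so $t$ is anchored. These statements, and the following steps, apply to every critical edge and to both ends of each rung.

\emph{Step 1: a critical edge with an anchored end is thick.} Suppose that $s$ is anchored and $sy$ is thin. Let $a\in T(s)\sm\{y\}$. If $a$ lies in no cell, Lemma~\ref{lem:twins}(a) gives $|M(a)|\ge k-2$, contrary to \eqref{eq:three}. So $a$ lies in a cell, and $T(a)\subseteq N(y)$ by the same lemma. In particular, no vertex of $T(s)$ has a thin neighbor in $I$.

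Fix such a vertex $a$. We have $T(a)=M(a)\cup\{s\}$, so $M(a)\ne\emptyset$. The edge from $a$ to its neighbor $t\in I$ is thick. No thin edge joins $s$ to $T(t)$, and by \eqref{eq:rung} none joins $M(a)$ to $T(t)$. So $at$ is a conflict, contrary to Lemma~\ref{lem:conflict}.

\emph{Step 2: if $ab$ is a rung of $sy$ and $a$ is anchored, then $T(a)=M(a)\cup\{s\}$, and $s$ is an end of a rung of $at$.} By Step~1, $at$ is thick, so $as$ is thin. Apply Lemma~\ref{lem:twins}(a) to $b,s\in T(a)$. If $b$ lies in no cell, then $|M(b)|\ge k-2$, contrary to \eqref{eq:three}. So $b$ lies in a cell and $T(b)\subseteq N(s)$. The neighbor $t'\in I$ of $b$ must lie in this cell, and hence $by$ is thin.

For $x\in T(a)\sm\{b,s\}$, Lemma~\ref{lem:twins}(a) now gives $y\in T(b)\subseteq N(x)$, so $x\in M(a)$. This proves the first assertion. Since $at$ is not a conflict, it has a rung. By \eqref{eq:rung}, the end of this rung in $T(a)$ is $s$.

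\emph{Step 3: the rungs of a critical edge form a matching.} Suppose that $|M(a)|\ge2$. Then $t$ is anchored, and so is $a$ by Step~1. By Step~2, $at$ has a rung $sp$. The vertex $p\in D(t,a)$ has at most one neighbor in $M(a)$, so some $b\in M(a)$ is nonadjacent to $p$. Thus $T(s)\not\subseteq N(b)$. By Lemma~\ref{lem:twins}(a), applied at $a$, the vertex $s$ lies in no cell and $N(s)\sm N(b)=\{p\}$. So $b$ has at least $k-2$ neighbors in the stable set $D(s,y)$, and at most one of these edges is thick. Hence $|M(b)|\ge k-3\ge4$, contrary to \eqref{eq:three}.

\emph{Step 4: every critical edge is thick and has anchored ends.} By Step~1, it suffices to exclude a critical edge $sy$ with neither end anchored. In that case each of $s,y$ lies in at least $k-1\ge6$ maximal cliques. Choose stable sets $A\subseteq D(s,y)$ and $B\subseteq D(y,s)$ of size five. A vertex of $A$ has at most one thin edge to $B$ by Step~3, and at most one thick edge to $B$ because it is not a hub. It is therefore anticomplete to at least three of the ten pairs in $B$. Since $5\cdot3>10$, two vertices of $A$ are anticomplete to the same pair, contrary to \eqref{eq:H}.

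\emph{The contradiction.} Let $sy$ be critical. By Step~4 and Lemma~\ref{lem:conflict}, it has a rung $ab$. An end of a rung is also an end of a critical edge, so it is anchored. By Steps~2 and~3, it has exactly two thin neighbors. This applies to $a$ and $b$. By Step~2 it also applies to $s$ and, symmetrically, to $y$. The four-cycle $saby$ contradicts Lemma~\ref{lem:crit}(c).
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $G$ be a counterexample of minimum order. Then $\omega(G)\ge3$, and Propositions~\ref{prop:four} and~\ref{prop:three} give a stable set $S$ meeting every maximum clique. By minimality, $\chi(G-S)\le\omega(G-S)+1=\omega(G)$. One more color on $S$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $G$ and $k$ be as in Section~\ref{sec:H}. Take all hubs, together with the set given by Proposition~\ref{prop:cover} in each layer. Their union is stable by Lemmas~\ref{lem:hub} and~\ref{lem:conflict}. Extend it to a maximal stable set $S$, and let $J$ be the set of joints outside $S$.

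The graph $F_J$ has maximum degree at most $k-1$, and each of its vertices of degree $k-1$ is a cell disjoint from $S$. No two such cells share a joint, since that joint could be added to $S$. By Theorem~\ref{thm:tools}(a), $F_J$ is $(k-1)$-edge-colorable, so $G[J]$ is $(k-1)$-colorable.

Every other vertex of $G-S$ is loose and has all its thin neighbors in $S$. It therefore has at most $k-2$ neighbors in $G-S$, and the coloring extends greedily to $G-S$. One more color on $S$ gives a $k$-coloring of $G$, a contradiction.
\end{proof}

\end{document}
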